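# The maximum product of nontrivial cross-intersecting families for all $n>k+\ell$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wu and Zhang determined the maximum of $|\mathcal A||\mathcal B|$ for nontrivial cross-intersecting families $\mathcal A\subseteq\binom{[n]}k$ and $\mathcal B\subseteq\binom{[n]}\ell$, where $3\le k\le\ell$ and $n>k+\ell$, under the hypothesis $n\ge2\ell$. We determine the maximum in the whole remaining range $k+\ell<n<2\ell$. If $(n-k)(n-k-\ell)\ge k^2$, we give a closed formula and classify the extremal pairs, which include infinitely many new types. This condition is asymptotically sharp. For all other parameters we express the maximum through binomial expansions with at most $\lceil\log_2k\rceil$ terms, and we show that no bounded number of terms suffices.

## 1. Introduction

Two families are *cross-intersecting* if every member of one meets every member of the other. They form a *nontrivial pair* if, in addition, both are nonempty and neither has a point common to all its members. For $3\le k\le\ell$ and $n>k+\ell$, let $M(n,k,\ell)$ be the maximum of $|\mathcal A||\mathcal B|$ over nontrivial pairs $\mathcal A\subseteq\binom{[n]}k$, $\mathcal B\subseteq\binom{[n]}\ell$.

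Put
$$s=n-\ell,\qquad t=s-k,\qquad S=\binom{n-1}{k-1}-\binom{s-1}{k-1},\qquad T=\binom{n-1}{s}-\binom{n-k-1}{t}.$$
For $j\ge0$ put
$$e_j=\lceil j/s\rceil,\qquad w_j=se_j-j,\qquad c_j=e_j\binom sk-\binom{w_j}k .$$
Define $M_1=(S+1)(T+1)$ and
$$M_j=\left(\binom nk-\binom{n-j}k-c_j\right)\left(\binom{n-j}{s}+e_j\right)\qquad(2\le j\le\ell).$$

### Previous results

For $k=\ell$, the equality $M=M_1$ was proved by Frankl and Wang [3] for $k\ge8$, by Frankl [2] for $k=3$, and by Huang [6] for all $k\ge3$. Huang [6] and Bu, Feng, Huang, Lu and Wang [1] showed that it can fail for $k<\ell$. The best known result is due to Wu and Zhang [11]:
$$M(n,k,\ell)=\max\{M_1,M_2\}\qquad\text{if }n\ge2\ell,$$
with all extremal pairs classified. Later papers treat sums [13] and larger intersection sizes for equal uniformities [12].

The hypothesis $n\ge2\ell$ is also that of the Matsumoto–Tokushige product theorem [8] for arbitrary cross-intersecting pairs. Without it, stars need not be optimal even in that problem (see Tokushige [10]).

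### New results

A *Hilton–Milner pair* is given by a point $x$ and by a $k$-set $X$ and an $\ell$-set $Y$ that avoid $x$ and meet each other:
$$\mathcal A=\{X\}\cup\{A:x\in A,\ A\cap Y\ne\emptyset\},\qquad \mathcal B=\{Y\}\cup\{B:x\in B,\ B\cap X\neq\emptyset\}.$$
It is a nontrivial pair with sizes $S+1$ and $T+1$.

For $2\le j\le\ell$, a *$j$-point pair* is built as follows. Cover $[n]$ by an $(n-j)$-set $V$ and $s$-sets $E_1,\dots,E_{e_j}$. If $w_j\ge k$, require that exactly one pair of these $e_j+1$ sets intersects. Then:

- $\mathcal A$ consists of the $k$-sets contained in none of $V,E_1,\dots,E_{e_j}$;
- $\mathcal B$ consists of the $\ell$-sets containing $[n]\setminus V$ and the complements of the $E_i$.

**Theorem 1.** *Let $k\ge3$ and $k+\ell<n<2\ell$, and suppose that*
$$(n-k)(n-k-\ell)\ge k^2,\qquad\text{equivalently}\qquad nt\ge ks.\tag{1}$$
*Then*
$$M(n,k,\ell)=\max_{1\le j\le\ell}M_j .$$
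*The extremal pairs are exactly the Hilton–Milner pairs, if $M_1$ attains this maximum, and the $j$-point pairs for those $j\ge2$ for which $M_j$ attains it.*

Condition (1) holds whenever $n\ge k^2+k$. So for each $k$ it excludes only finitely many pairs $(n,\ell)$.

The next theorem needs no such condition. Every integer $m\ge1$ has a unique *cascade*
$$m=\binom{x_0}{s}+\binom{x_1}{s-1}+\dots+\binom{x_h}{s-h},\qquad x_0>\dots>x_h\ge s-h\ge1 .$$
Put $K(m)=\sum_{i=0}^h\binom{x_i}{k-i}$, and let $\nu(m)$ be the least $v$ with $\binom vs\ge m$. For $1\le m\le T$, with $j=n-\nu(m)$, define
$$A(m)=\binom nk-K(m)-c_j,\qquad B(m)=m+e_j,\qquad P(m)=A(m)B(m).$$

**Theorem 2.** *Let $k\ge3$ and $k+\ell<n<2\ell$. Let $r$ be the least positive integer with $t\ge k(s/n)^r$; thus $r\le\lceil\log_2k\rceil$. Then $M(n,k,\ell)$ is the maximum of $P(m)$ over $m=T$ and those $m\le T$ whose cascade has at most $r$ terms. Every extremal pair has sizes $A(m),B(m)$ for such an $m$.*

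Together with [11], this determines $M(n,k,\ell)$ for all $3\le k\le\ell$ and $n>k+\ell$. When (1) fails, we determine the sizes of the extremal pairs but do not classify them up to isomorphism.

Section 6 shows that the form of both theorems is forced. Every $M_j$ with $j\ge2$ is sometimes the unique maximum. The term $k^2$ in (1) cannot be replaced by $ck^2$ with $c<1$. The number $r$ cannot be replaced by a constant.

The proof reduces the problem to maximizing $P$, and then perturbs the last term of the cascade in both directions. Optimization over cascades is a standard approach to such problems [8, 10], and a two-sided perturbation is used for sums in [13].

## 2. Shadows of families with a prescribed union

In this section $2\le k<s$ are arbitrary. For a family $\mathcal F$ of $s$-sets, $\partial\mathcal F$ is the family of $k$-sets contained in its members. Write $K=K_{s,k}$ and $K'=K_{s-1,k-1}$, both with value $0$ at $0$. We use the following standard facts, valid for $1\le k<s$.

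- **Kruskal–Katona** [7]. We have $|\partial\mathcal F|\ge K(|\mathcal F|)$, with equality for initial segments of the colexicographic (colex) order. The segment of size $m$ has union $[\nu(m)]$, and its shadows are again initial segments.
- **Uniqueness** [5, 9]. If $|\mathcal F|=\binom us$, equality holds only if $\mathcal F$ is *complete*, that is, consists of all $s$-subsets of a $u$-set.
- **Shifting.** The usual shift, which replaces a point $y$ by a point $z$ wherever possible, does not increase $|\partial\mathcal F|$.

By the definition of $K$,
$$K\left(\tbinom us+f\right)=\tbinom uk+K'(f)\qquad\left(u\ge s,\ 0\le f\le\tbinom u{s-1}\right).\tag{2}$$

Glue colex families of $f$ and of $d$ sets of size $s-1$ along one member, keeping all other points distinct. This gives
$$K'(f+d-1)\le K'(f)+K'(d)-K'(1)\qquad(f,d\ge1).\tag{3}$$
If $f,d\ge2$, the glued family has two points lying in no common member, so it is not complete. Hence (3) is strict when $f,d\ge2$ and $f+d-1=\binom u{s-1}$. Taking $d=2$ in (3) and using (2) gives
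$$K(m+1)\le K(m)+\tbinom{s-2}{k-2}\qquad\text{if }m<\tbinom{\nu(m)}s.\tag{4}$$

We also have
$$c_j=\sum_{i=0}^{j-1}\binom{s-1-(i\bmod s)}{k-1}.\tag{5}$$

Let $\mathcal F$ be a family of $s$-sets whose union has $n$ points. A *model* of $\mathcal F$ is a pair of integers $m\ge1$, $j\ge0$ with
$$n=\nu(m)+j,\qquad|\mathcal F|=m+e_j,\qquad|\partial\mathcal F|\ge K(m)+c_j .$$
Call $(m,j)$ *redundant* if $s\mid j$ and $m=\binom us+1$ for some $u\ge s$.

Shadow bounds for families with a prescribed union go back to Mörs [9], and we claim no novelty for the inequality in the next lemma. We prove the lemma because we need this exact form and the rigidity statement (R).

**Lemma 3.** *Every nonempty $\mathcal F$ has a nonredundant model $(m,j)$ with the following property.*

(R) *If $|\partial\mathcal F|=K(m)+c_j$ and $m=\binom vs$ with $v\ge s+2$, then $\binom Vs\subseteq\mathcal F$ for some $v$-set $V$.*

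*Proof.* We use induction on $|\mathcal F|$, and then on the minimum degree $d$. A single set has the model $(1,0)$, so let $|\mathcal F|\ge2$. Note that (R) is trivial when $j=0$.

Let $x$ have degree $d$. Let $X$ be the set of points that lie only in members containing $x$, and put $\tau=|X|$. By minimality of $d$, each point of $X$ lies in all $d$ members containing $x$.

**Case A: $d\ge2$ and $\tau\ge2$.** Choose $y\in X\setminus\{x\}$ and a point $z$ lying in some but not all of these $d$ members. Shift $y$ to $z$. Every member containing $y$ but not $z$ moves. The resulting family $\mathcal F^*$ has the same size and union, no larger shadow, and smaller minimum degree. Its model $(m,j)$, given by induction, is also a model of $\mathcal F$.

Suppose that the hypothesis of (R) holds for $\mathcal F$ with $j\ge1$. Then it holds for $\mathcal F^*$, so $\mathcal F^*$ consists of some $\binom Vs$ and $e_j$ further sets. In $\mathcal F^*$, all points other than $y$ have degree at least $2$. Summing degrees outside $V$ gives $2j-1\le e_j\min\{j,s\}$, which forces $j=1$. The point outside $V$ is then $y$, so $d=\deg x=\binom{v-1}{s-1}+1$. This exceeds the average degree $\left(v\binom{v-1}{s-1}+s\right)/(v+1)$, a contradiction. This completes Case A.

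From now on, $d=1$ or $\tau=1$. The family $\mathcal F'$ of members avoiding $x$ is nonempty, and its union has $n-\tau$ points. Let $(m',j')$ be its model given by induction, and put $v'=\nu(m')$.

The number of sets of $\partial\mathcal F$ meeting $X$ is $c_\tau$ if $d=1$, and at least $K'(d)$ if $\tau=1$. Since $c_1=K'(1)$, in both cases
$$|\partial\mathcal F|\ge K(m')+c_{j'}+c_\tau+K'(d)-K'(1).\tag{6}$$
If $\tau=1$, then $dn\le s|\mathcal F|$, $e_{j'}\le j'$ and $m'\ge v'-s+1$ give
$$d\le\frac{s(m'+j')}{v'-s+1+j'}\le\frac{sm'}{v'-s+1}.\tag{7}$$
Put $m''=m'+d-1$.

**Case B: $m''>\binom{v'}s$.** Then $d\ge2$ and $\tau=1$. By (7) and double counting, the members of the colex family of size $m'$ have at least $d$ distinct subsets of size $s-1$. Add the point $v'+1$ to the first $d$ of these, and adjoin the resulting sets to the colex family. This shows that $\nu(m'+d)=v'+1$ and $K(m'+d)\le K(m')+K'(d)$. So $(m'+d,j')$ is a model. It is nonredundant because $m'+d\ge\binom{v'}s+2$.

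If $m'+d=\binom{v'+1}s$ with $v'\ge s+1$, then (7) forces $m'=\binom{v'}s$ and equality throughout (7). As $m'>v'-s+1$, this gives $j'=0$, so (R) holds.

**Case C: $m''\le\binom{v'}s$.** Write $m'=\binom{v'-1}s+f$ with $f\ge1$. By (6), together with (2) and (3) when $d\ge2$,
$$|\partial\mathcal F|\ge K(m'')+c_{j'}+c_\tau .\tag{8}$$
Let $\rho=j'\bmod s$. There are three subcases.

*(C1) $\rho=0$ or $\rho+\tau>s$.* Then $e_{j'+\tau}=e_{j'}+1$, and (5) gives $c_{j'+\tau}\le c_{j'}+c_\tau$. So $(m'',j'+\tau)$ is a model. If it were redundant, we would have $\rho=0$ and $m''=m'$, so $(m',j')$ would be redundant.

Assume the hypothesis of (R), so that $v=v'$. If $d=1$, the hypothesis also holds for $\mathcal F'$, and induction applies. If $d\ge2$, then $f+d-1=\binom{v-1}{s-1}$, and the strict case of (3) forces $f=1$. Now (7) gives $d(v-s+1)\le sm'=(v-s)d+s$, so $d\le s$. This contradicts $d=\binom{v-1}{s-1}\ge\binom{s+1}2$.

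*(C2) $\rho\ge1$, $\rho+\tau\le s$ and $m''=\binom{v'}s$.* By (5), $c_{j'+\tau-1}+c_1\le c_{j'}+c_\tau$. By (2), $K(m''+1)=K(m'')+c_1$. So $(m''+1,j'+\tau-1)$ is a model. It is nonredundant because $s\nmid j'+\tau-1$, and (R) is vacuous.

*(C3) $\rho\ge1$, $\rho+\tau\le s$ and $m''<\binom{v'}s$.* By (5),
$$c_{j'+\tau}+\tbinom{s-2}{k-2}\le c_{j'+\tau-1}+c_1\le c_{j'}+c_\tau .$$
By (4), $(m''+1,j'+\tau)$ is a model, and it is nonredundant. If $m''+1=\binom{v'}s$, then $K(m''+1)=K(m'')$, so the shadow inequality is strict. Hence (R) is vacuous. ∎

## 3. Reduction to one variable

From now on $k\ge3$ and $k+\ell<n<2\ell$. Equivalently,
$$3\le k<s,\qquad n\ge2s+1 .$$

Put $T_h=\sum_{i=0}^h\binom{n-2-i}{s-i}$. Pascal's identity gives
$$T=T_{k-1},\qquad K(T)=\tbinom{n-1}k-1,\qquad K(T+1)=\tbinom{n-1}k.\tag{9}$$
Hence $A(T)=S+1$ and $P(T)=M_1$. Also $P\big(\binom{n-j}s\big)=M_j$ for $2\le j\le\ell$.

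For $m\le T$ and $v=\nu(m)$, the bounds $K(m)\le\binom vk$ and $c_j\le jc_1$ give
$$A(m)\ge\sum_{u=v}^{n-1}\left(\binom u{k-1}-\binom{s-1}{k-1}\right).\tag{10}$$
In particular $A(m)>S$: use (10) if $v\le n-2$, and (9) if $v=n-1$.

Given $\mathcal B$, let $\mathcal F$ be the family of complements of its members, which are $s$-sets. Cross-intersection means that $\mathcal A\cap\partial\mathcal F=\emptyset$. The family $\mathcal B$ has no common point exactly when $\mathcal F$ covers $[n]$. In that case,
$$|\mathcal A|>S\ \text{ implies that the pair is nontrivial.}\tag{11}$$
Indeed, each point is avoided by some member of $\mathcal B$, so it lies in at most $S$ members of $\mathcal A$.

**Lemma 4.** *For $1\le m\le T$ there is a nontrivial pair with sizes $A(m),B(m)$.*

*Proof.* Let $v=\nu(m)$ and $j=n-v$. Start with the colex family of size $m$, which contains $[s]$. Partition $[w_j]\cup\{v+1,\dots,n\}$ into $e_j$ sets of size $s$, keeping $[w_j]$ within one part, and adjoin these sets. The resulting $\mathcal F$ covers $[n]$, has $B(m)$ members, and has shadow of size $K(m)+c_j$. Take $\mathcal A=\binom{[n]}k\setminus\partial\mathcal F$ and apply (11). ∎

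**Lemma 5.** *A nontrivial pair with $|\mathcal B|\ge T+2$ has product less than $M_1$.*

*Proof.* Put $J=\binom{n-2}{k-2}$, $H=\binom{n-2}{s-1}$, $\xi=2^{-k}$ and $\lambda=1/(2-2\xi)$. Since $n-1\ge2s$,
$$S\ge(1-2\xi)\tbinom{n-1}{k-1},\qquad T\ge(1-\xi)\tbinom{n-1}s.\tag{12}$$
We claim that
$$H\le\lambda T,\qquad\tbinom n\ell<4\lambda T,\qquad J+1\le(1-\lambda)S.\tag{13}$$
The first two follow from $H\le\frac12\binom{n-1}s$ and $\binom n\ell<2\binom{n-1}s$. For the third, $J\ge n-2\ge2k+1$ gives $J+1\le\frac{k-1}{2k+1}\binom{n-1}{k-1}$, and
$$\frac{2k-2}{2k+1}\le1-3\xi\le\frac{(1-2\xi)^2}{1-\xi}=2(1-\lambda)(1-2\xi).$$

We also need the chord estimate
$$K'(f)-K'(1)\ge\frac{f-1}{H-1}\big(K'(H)-K'(1)\big)\qquad(1\le f\le H).\tag{14}$$
Fix $u\ge s-1$. By double counting, the first $g$ colex $(s-1)$-sets with largest point $u+1$ add at least $g\binom u{k-2}/\binom u{s-2}$ sets to the shadow. So $K'$ lies above its piecewise linear interpolant at the points $\binom u{s-1}$. The slopes $\binom u{k-2}/\binom u{s-2}$ decrease with $u$, so this interpolant is concave, and (14) follows.

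Now take a model $(m,j)$ of $\mathcal F$. If $j\ge2$, then $|\mathcal B|\le\binom{n-j}s+e_j\le\binom{n-2}s+1\le T$, which is false. Thus either $j=1$ and $m>T$, or $j=0$ and $m>\binom{n-1}s$. In both cases $|\partial\mathcal F|\ge\binom{n-1}k+c_1$, so $|\mathcal A|\le S$.

If $|\mathcal A|\le J+1$, then by (13) the product is less than $4\lambda(1-\lambda)ST<M_1$.

Otherwise write $|\mathcal A|=J+1+g$ with $g\ge1$. Apply Lemma 3 to the complements of the members of $\mathcal A$, with $(n-k,\ell)$ in place of $(s,k)$. The model has $j\le k<n-k$. Since $J+1<|\mathcal A|<\binom{n-1}{k-1}$, it must be $(J+g,1)$. By (2),
$$|\mathcal B|\le T+f,\qquad\text{where } f=H-K_{n-k-1,\ell-1}(g).$$
In particular $f\ge2$.

In $[n-2]$, exactly $f$ sets of size $\ell-1$ lie outside the shadow of the first $g$ colex sets of size $n-k-1$. Taking complements in $[n-2]$ gives $g\le\binom{n-2}{k-1}-K'(f)$.

Let $\theta=(f-1)/(H-1)>0$. We have $K'(H)=\binom{n-2}{k-1}$ and $K'(H)-K'(1)=S-J$, so (14) gives $g\le(S-J)(1-\theta)$. By (13),
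$$|\mathcal A|\le(S+1)(1-\lambda\theta),\qquad|\mathcal B|\le(T+1)(1+\lambda\theta).$$
The product is therefore less than $M_1$. ∎

**Corollary 6.** *We have $M(n,k,\ell)=\max_{1\le m\le T}P(m)$. For an extremal pair, let $(m,j)$ be the model of $\mathcal F$ from Lemma 3. Then $m\le T$, the integer $m$ maximizes $P$, and*
$$\mathcal A=\tbinom{[n]}k\setminus\partial\mathcal F,\qquad|\partial\mathcal F|=K(m)+c_j .$$

*Proof.* By Lemma 5, an extremal pair has $|\mathcal B|\le T+1\le\binom{n-1}s$. Hence $j\ge1$ and $m\le T$. Moreover $|\mathcal A|\le A(m)$ and $|\mathcal B|=B(m)$. Now apply Lemma 4. ∎

## 4. Locating the maximum

**Proposition 7.** *Let $m\ne T$ maximize $P$ on $\{1,\dots,T\}$, with $(m,n-\nu(m))$ nonredundant. If the cascade of $m$ has $h+1\ge2$ terms, then $t<k(s/n)^h$.*

The rest of this section is the proof.

### 4.1 Two-sided perturbation

Write $A=A(m)$ and $B=B(m)$. Suppose that there are nontrivial pairs with sizes at least $(A+\alpha,B-\beta)$ and at least $(A-\alpha',B+\beta')$, where $\alpha,\beta,\alpha',\beta'$ and these four sizes are positive. Put $R=\beta\alpha'/(\alpha\beta')$.

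Maximality gives $\beta(A+\alpha)\ge\alpha B$ and $\alpha'B\ge\beta'(A-\alpha')$. The same two inequalities can be written as $\beta A\ge\alpha(B-\beta)$ and $\alpha'(B+\beta')\ge\beta'A$. Multiplying each pair gives
$$R\ge\frac{A-\alpha'}{A+\alpha},\qquad R\ge\frac{B-\beta}{B+\beta'}.\tag{15}$$
If $R<1$ and $Q=R/(1-R)$, these become
$$Q(\alpha+\alpha')\ge A-\alpha',\tag{16}$$
$$Q(\beta+\beta')\ge B-\beta.\tag{17}$$

Put
$$v=\nu(m)=x_0+1,\quad j=n-v,\quad x=x_h,\quad a=k-h,\quad b=s-h.$$
Then $b-a=t$ and $b\le x\le v-1-h$. Define
$$m^-=m-\tbinom xb,\qquad m^+=m+\tbinom x{b-1}.$$
Thus $m^-$ omits the last term of the cascade, and $m^+$ replaces it by $\binom{x+1}b$. By Pascal's identity,
$$\nu(m^+)=v,\qquad K(m^-)=K(m)-\tbinom xa,\qquad K(m^+)=K(m)+\tbinom x{a-1}.$$

If $a\le0$, then $K(m^+)=K(m)$. By (9) this gives $m^+\le T$, and $P(m^+)>P(m)$, a contradiction. Hence $h\le k-1$. Since $x_i\le n-2-i$ for all $i$, either $m=T_h$ or $m^+\le T_h\le T$.

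### 4.2 The case $h\ge2$

We will show that
$$t<a\left(\frac s{v-1}\right)^h.\tag{18}$$
This suffices when $(j+1)k\le n$, because then $((v-1)/n)^h\ge(1-1/k)^h\ge a/k$.

**Suppose that $m=T_h$.** Then $h\le k-2$, $j=1$ and $x=n-2-h$. Compare $m$ with $T_{h-1}$ and $T_{h+1}$. Here
$$\alpha=\tbinom xa,\quad\beta=\tbinom xb,\quad\alpha'=\tbinom{x-1}{a-1},\quad\beta'=\tbinom{x-1}{b-1},$$
so $R=a/b$ and $Q=a/t$. Comparing term by term gives $\beta+\beta'\le(s/(n-2))^hT_1$, while $B-\beta>T_1$. Thus (17) yields (18). Since $2k\le n$, we are done.

**Suppose that $m\ne T_h$.** Compare $m$ with $m^-$ and $m^+$, noting that $\nu(m^-)=v$. Now
$$\alpha=\tbinom xa,\quad\beta=\tbinom xb,\quad\alpha'=\tbinom x{a-1},\quad\beta'=\tbinom x{b-1},$$
so
$$R=\frac{a(x+1-b)}{b(x+1-a)},\qquad Q=\frac{a(x+1-b)}{t(x+1)}\le\frac at\cdot\frac{v-s}{v-h}.$$
Inequality (17) gives
$$a\tbinom xb>t\,m^-.\tag{19}$$
Since $m^-\ge\binom{v-1}s$ and $\binom xb\le\binom{v-1-h}{s-h}\le(s/(v-1))^h\binom{v-1}s$, we obtain (18).

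It remains to treat $(j+1)k>n$. For $u\ge v$,
$$\binom{s-1}{k-1}\Big/\binom u{k-1}\le\frac{s-k+1}{v-k+1}\le\frac{s-h}{v-h}.$$
So (10) gives $A(m^+)\ge\frac{v-s}{v-h}\left(\binom nk-\binom vk\right)$, and (16) yields
$$t\left(\tbinom nk-\tbinom vk\right)\le a\tbinom{v-h}a.$$
On the left, $\binom vk/\binom nk\le(1-k/n)^j\le(j/(j+1))^j\le\frac12$. On the right, the bound $z(1-z)^j\le\frac1{2(j+1)}$ for $0\le z\le1$ gives
$$a\tbinom{v-h}a\le a\left(1-\tfrac an\right)^j\tbinom{n-h}{k-h}<\tfrac k2\left(\tfrac kn\right)^h\tbinom nk .$$
Hence $t<k(k/n)^h<k(s/n)^h$.

### 4.3 The case $h=1$, $m\ne T_1$

Here and in §4.4 we assume $nt\ge ks$ and derive a contradiction. Now $a=k-1\ge2$, $b=s-1$ and $m=\binom{v-1}s+\binom xb$.

**Suppose that $x=b$.** Nonredundancy gives $s\nmid j$. So $B(m-1)=B-1$, and (5) gives $A(m-1)\ge A+\binom{s-2}{k-2}$. Compare $m$ with $m-1$ and $m^+$, taking
$$\alpha=\tbinom{s-2}{k-2},\quad\beta=1,\quad\alpha'=\tbinom{s-1}{k-2},\quad\beta'=s-1.$$
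Then $R=1/(t+1)$, so $Q\le1$. But $v\ge s+1$, so (10) gives $A(m^+)\ge\binom s{k-2}+\binom{s-1}{k-2}>\alpha+\alpha'$. This contradicts (16).

**Suppose that $y=x-b\ge1$.** Compare $m$ with $m^-+1$ and $m^+$. Then
$$\alpha=\tbinom xa-\tbinom ba,\quad\beta=\tbinom xb-1,\quad\alpha'=\tbinom x{a-1},\quad\beta'=\tbinom x{b-1},$$
and
$$R<\frac{a(y+1)}{b(y+t+1)(1-\varepsilon)},\qquad\text{where }\ \varepsilon=\binom ba\Big/\binom xa=\prod_{i=1}^a\frac{t+i}{y+t+i}.\tag{20}$$

We claim that $R\le a/b$. There are three possibilities.

- If $ty\ge t+2$, bounding $\varepsilon$ by its first two factors gives $(y+t+1)(1-\varepsilon)\ge y+1$, so (20) applies.
- If $y=1$, direct calculation gives $R=\frac2{t+2}\le\frac a{a+t}$.
- If $(y,t)=(2,1)$, direct calculation gives $R=\frac{3(a+4)}{4(a+5)}\le\frac a{a+1}$.

Thus $Q\le a/t$. By (10), $A(m^+)>j(\alpha+\alpha')$. So (16) gives $jt<a$, that is,
$$jt\le k-2.\tag{21}$$
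Also, (17) gives $Q\binom{x+1}b>\binom{v-1}s$.

If $x\le v-3$, the last inequality implies $(v-1)t<as$. Hence $nt=(v-1)t+t+jt<as+t+k=ks$, a contradiction.

If $x=v-2$, it implies $R>(v-s)/v$. Now $y+1=v-s$ and $y+t+1=v-k$, so (20) and (21) give
$$b(v-k)\varepsilon>vt-kb=(nt-ks)+(k-jt)\ge2.$$
Since $m\ne T_1$, we have $j\ge2$. By (21), $2t\le k-2$ and $k\ge4$. Then $v>kb/t>2b+2$, so every factor of $\varepsilon$ is at most $b/x\le\frac12$. Consequently
$$b(v-k)\varepsilon\le b(t+1)2^{2-k}\le k(3k-4)2^{-k}\le2,$$
again a contradiction.

### 4.4 The case $m=T_1$

Now $v=n-1$. Compare $m$ with $T_0$ and $T$. With $\eta=\binom{s-2}{k-2}/\binom{n-3}{k-2}$, we have
$$\alpha=\tbinom{n-3}{k-1}-\tbinom{s-2}{k-1}=\tbinom{n-3}{k-1}\left(1-\tfrac{\eta t}{v-k}\right),\qquad\beta=\tbinom{n-3}{s-1},$$
$$\alpha'=\tbinom{n-3}{k-2}-1,\qquad\beta'=\tbinom{n-3}{s-2}(1-\eta).$$

**Suppose that $k=3$.** The inequality $P(T_1)\ge P(T_0)$ gives $\beta A>\alpha T_0$, that is, $s(A-\alpha)>(\ell-2)\alpha$. Here
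$$\alpha=\tfrac12(\ell-1)(\ell+2s-6),\qquad A-\alpha=3\ell+2s-6.$$
Using $s\le\ell-1$, we obtain $\ell(8-\ell)>(\ell-4)(2s-6)$. So either $s=4$ and $\ell\le7$, which violates $nt\ge ks$, or $(s,\ell)=(5,6)$. In the latter case $P(T_1)=47\cdot197<40\cdot232=P(T)$, a contradiction.

**Suppose that $k\ge4$.** By (15),
$$\frac{v-s}v<\frac{T_0+1}{T+1}\le R<\frac{a(v-s)}{b(v-k-\eta t)(1-\eta)}.$$
It follows that
$$\Lambda:=\eta(s-1)(n-1-k+t)\ >\ \Delta:=(n-1)t-k(s-1).\tag{22}$$

In the product $\eta=\prod_{i=0}^{k-3}\frac{s-2-i}{n-3-i}$, every factor is at most $\frac12$, and the last factor is $\frac{t+1}{n-k}$. Since $n-k>2t$,
$$\Lambda<3\cdot2^{2-k}(t+1)(s-1).$$
On the other hand, $nt\ge ks$ and $n-1\ge2s$ give
$$\Delta\ge\max\{k-t,\ (2t-k)s+k\}.$$
These bounds contradict (22) in each of the following cases.

- If $2t<k$ and $k\ge7$, then $\Delta\ge t+1$ and $3(s-1)\le\frac92(k-1)\le2^{k-2}$.
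- If $2t=k\ge6$, then $\Delta\ge k$ and $3(\frac k2+1)(\frac{3k}2-1)\le k2^{k-2}$.
- If $2t>k$ and $t\ge4$, then $\Delta>(2t-k)(s-1)$ and $2^{k-2}(2t-k)\ge4(2t-4)\ge3(t+1)$. Here we use that $2^{k-2}(2t-k)$ is nondecreasing in the integer $k$ for $4\le k<2t$.

Eight pairs $(k,t)$ remain. For fixed $k$ and $t$, the quantity $\Lambda$ decreases with $n$, while $\Delta$ increases. So the following table contradicts (22) for all $n\ge n_0$.

| $(k,t)$ | (4,1) | (4,2) | (4,3) | (5,1) | (5,2) | (5,3) | (6,1) | (6,2) |
|---|---|---|---|---|---|---|---|---|
| $n_0$ | 20 | 14 | 15 | 30 | 18 | 17 | 42 | 24 |
| $\Lambda$ at $n_0$ | 24/17 | 6 | 130/11 | 20/117 | 24/13 | 70/13 | 120/9139 | 1/3 |
| $\Delta$ at $n_0$ | 3 | 6 | 18 | 4 | 4 | 13 | 5 | 4 |

The conditions $n\ge2s+1$ and $nt\ge ks$ force $n\ge n_0$, except when $(n,k,s)=(13,4,6)$. In that case $P(T_1)=255\cdot715<211\cdot897=P(T)$, a contradiction. This proves Proposition 7. ∎

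## 5. Proofs of the theorems

*Proof of Theorem 2.* By Corollary 6, an extremal pair has sizes $A(m),B(m)$, where $m$ maximizes $P$ and $(m,n-\nu(m))$ is nonredundant. If $m\ne T$ and its cascade has $h+1\ge2$ terms, Proposition 7 gives $h<r$. All the values $P(m)$ are attained, by Lemma 4. Finally, $r\le\lceil\log_2k\rceil$ because $t\ge1$ and $s/n<\frac12$. ∎

**Remark.** The proof leaves only $O(k^2n^2)$ candidates for $m$. Fix $h$ with $2\le h<k$. By (19), a candidate other than $T_h$ satisfies $m>(1+1/k)m^-$. Candidates with different $m^-$ give disjoint intervals $[m^-,m]\subseteq[1,2^n]$, because cascades are ordered lexicographically. So there are at most $kn$ choices for $m^-$, and at most $n$ choices for the last term.

*Proof of Theorem 1.* Condition (1) says that $r=1$, so Theorem 2 gives the value of $M(n,k,\ell)$. It remains to classify the extremal pairs.

We first count shadows of covers. Let $2\le j\le\ell$. Let $E_0=V$ have size $v=n-j$, and let $E_1,\dots,E_{e_j}$ be $s$-sets covering $[n]\setminus V$. Fewer than $e_j$ sets cannot cover these $j$ points, so the sets $E_1,\dots,E_{e_j}$ are distinct and none lies in $V$. Put
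$$\mathcal F=\tbinom Vs\cup\{E_1,\dots,E_{e_j}\},\qquad W_i=E_i\cap(E_0\cup\dots\cup E_{i-1})\quad(i\ge1).$$
Then $\sum_i|W_i|=w_j$, and
$$|\partial\mathcal F|\ge\binom vk+e_j\binom sk-\sum_i\binom{|W_i|}k\ge\binom vk+c_j.\tag{23}$$
If $w_j<k$, equality always holds throughout.

If $w_j\ge k$, equality holds exactly when a single $W_i$ is nonempty and each of its $k$-subsets lies in an earlier set. The earlier sets are then pairwise disjoint, so $W_i$ lies in one of them. Equivalently, exactly one pair among $E_0,\dots,E_{e_j}$ intersects.

Thus equality throughout (23) characterizes the covers that define $j$-point pairs. These pairs have product $M_j$, and they are nontrivial by (11).

Now take an extremal pair, with the model $(m,j)$ of Corollary 6. By Proposition 7, either $m=T$ or $m=\binom{n-j}s$ with $j\ge2$.

If $m=T$, the sizes are $S+1$ and $T+1$. For $k,\ell\ge3$, $k+\ell\ge7$ and $n>k+\ell$, every nontrivial pair with these sizes is a Hilton–Milner pair. This is Füredi's classification [4, Section 3], as stated in [11, Proposition 2.9].

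Let $m=\binom{n-j}s$. If $j\ge\ell-1$, then $B(m)\le s+1+e_j\le n$, so $M_j\le n\binom nk$. But (12) and $n\ge9$ give
$$M_1>\frac{21}{32}\binom{n-1}{k-1}\binom{n-1}s\ge\frac{63}{32n}\binom{n-1}4\binom nk>n\binom nk .$$
Hence $j\le\ell-2$, that is, $n-j\ge s+2$. By (R), $\mathcal F$ consists of some $\binom Vs$ and $e_j$ further sets covering $[n]\setminus V$. By Corollary 6, equality holds throughout (23) and $\mathcal A=\binom{[n]}k\setminus\partial\mathcal F$. So the pair is a $j$-point pair. ∎

## 6. Sharpness

**(a) Every $j\ge2$ occurs.** Fix $k\ge3$ and let $n\to\infty$ with $\ell/n\to q\in(\frac12,1)$. Then (1) holds for large $n$. After division by $S\binom n\ell$, the number $M_1$ tends to $q(1-(1-q)^k)$, and $M_i$ tends to $iq^i$ for each fixed $i\ge2$. By (12), the normalized $M_i$ is at most $\frac43i(\ell/n)^i+o(1)$, uniformly in $i\ge2$.

So if $\frac{j-1}j<q<\frac j{j+1}$, the $j$-point pairs are the only extremal pairs for large $n$. Moreover
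$$\frac{M(n,k,\ell)}{\max\{M_1,M_2\}}\longrightarrow\frac{jq^{j-2}}2\ge\frac j{2\mathrm e}.$$
Thus the formula of [11] fails by an unbounded factor in the range $n<2\ell$.

**(b) The constant in (1) is best possible.** Let $k/n\to p$ and $s/n\to\sigma$ with $0<p<\sigma<\frac12$, and divide all products by $\binom nk\binom ns$. For fixed $j\ge1$,
$$M_j\to(1-(1-p)^j)(1-\sigma)^j .$$
Uniformly for $j\ge4$, we have $M_j\le(1-\sigma)^4+o(1)$. Also
$$\frac{P(T_1)}{M_1}\to(1+p-p^2)(1-\sigma^2),\qquad\frac{P(T_1)}{M_2}\to\frac{(1+p-p^2)(1+\sigma)}{2-p}.$$

Take $\sigma=\sqrt2-1$. Both limiting ratios increase strictly with $p$, and both equal $1$ at $p_0=1-1/\sqrt2$. At $p_0$, the normalized $M_1$ tends to $3-2\sqrt2>0.17$, whereas the normalized $\max_{j\ge3}M_j$ is eventually below $0.14$. So $P(T_1)>\max_jM_j$ when $p$ is slightly larger than $p_0$ and $n$ is large.

Finally, $(n-k)t/k^2\to(1-p)(\sigma-p)/p^2$, which equals $1$ at $p_0$. Hence, for every $c<1$, the formula of Theorem 1 fails for infinitely many triples with $(n-k)(n-k-\ell)\ge ck^2$.

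**(c) No bounded number of terms suffices.** Take $(n,k,\ell)=(3k,k,2k-1)$ with $k\to\infty$, and normalize as in (b). Write the cascade of $m\le T$ with $x_i=n-i-y_i$, so that $2\le y_0\le y_1\le\cdots$.

Suppose that the number of terms stays bounded. Pass to a subsequence on which this number is constant and each $y_i$ is constant or tends to infinity. Then $m/\binom ns$ and $K(m)/\binom nk$ both tend to
$$\mu=\sum_i3^{-i}(2/3)^{y_i},$$
where the sum is over the constant $y_i$. So the normalized $P(m)$ tends to $\mu(1-\mu)$. The denominator of $\mu$ is a power of $3$, so this limit is less than $\frac14$. The normalized $P(T)$ tends to $\frac29$.

On the other hand, a greedy choice of finitely many fixed $y_i$ brings $\mu$ arbitrarily close to $\frac12$. So the normalized $M(n,k,\ell)$ has lower limit at least $\frac14$. Hence Theorem 2 is false if $r$ is replaced by any constant.
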